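\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mov}{\operatorname{mov}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[Finitely generated simple amenable groups]{The classification problem for finitely generated simple amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isomorphism of infinite finitely generated simple amenable groups is a universal countable Borel equivalence relation. This is witnessed by groups which act on the Cantor space with the same orbits as the dyadic odometer, and which all contain the same rank $1$ LDA-group.
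\end{abstract}

\maketitle

An LDA-group is a limit of products of finite alternating groups along a Bratteli diagram. Ellis \cite{ellis} showed that the isomorphism problem for simple LDA-groups of finite rank, like the one for their dimension groups, becomes strictly harder as the rank grows. LDA-groups are the locally finite prototypes of Nekrashevych's alternating full groups \cite{nek}, the main source of infinite finitely generated simple amenable groups. In this paper we determine the Borel complexity of the latter class. Its isomorphism relation is a universal countable Borel equivalence relation (Theorem \ref{main}).

Thomas and Veli\v{c}kovi\'c \cite{tv} proved that isomorphism of arbitrary finitely generated groups is universal, and Williams \cite{williams} proved that isomorphism of finitely generated solvable groups is weakly universal. The closest earlier result is due to Thomas \cite{thomas}, who showed that isomorphism of finitely generated simple amenable groups is not smooth. He used the full groups of minimal subshifts \cite{gps,matui,jm}, and universality would follow if flip conjugacy of minimal subshifts were universal; see also \cite{st}. However, Deka and Kwietniak have recently shown that conjugacy of minimal subshifts is not universal, as reported in \cite{lp}.

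We take a different route. To each point $z$ of the shift of the free group we attach finitely many homeomorphisms which record information about the orbit of $z$. They are designed so that the homeomorphisms attached to a neighbor of $z$ are words in those attached to $z$. Hence the group they generate depends only on the orbit. The difficulty is amenability. An exponentially growing amount of information has to pass through the Schreier graphs of the group, whereas the amenability criterion we use requires a recurrent graph. We reconcile the two by letting the edges of the graph depend on $z$.

Several ingredients are borrowed. Enlarging a group by germs at one point is the method of \cite{jns,nek2}; see also \cite{ks}. Boolean computation by commutators in $\Alt_5$ goes back to \cite{mr,barrington}. Routing in a hypercube one digit at a time, Gray codes, and pointer jumping are standard in parallel computation \cite{leighton}.

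Section \ref{sec-prelim} recalls what we need about full groups and states the main theorem. Section \ref{sec-networks} shows how certain networks give rise to groups, and Section \ref{sec-construction} builds the network we use. In Section \ref{sec-action} we obtain finitely generated simple amenable groups from it, and in Section \ref{sec-seven} we find an invariant which distinguishes them. The proof is completed in Section \ref{sec-proof}. Section \ref{sec-applications} returns to dimension groups and LDA-groups.

\section{Full Groups, Alternating Groups, and Amenability}\label{sec-prelim}

Let $X=2^{\N}$, with the coin-tossing measure $\mu$. We call the coordinates of a point of $X$ its \emph{bits}.

\begin{definition}
Let $G\leq\Homeo(X)$ be finitely generated.
\begin{itemize}
\item The \emph{full group} $[[G]]$ consists of the homeomorphisms which agree near each point with some element of $G$.
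\item If $U$ is clopen, $g,h\in G$, and $U,gU,hU$ are pairwise disjoint, there is an element of $[[G]]$ which acts by $x\mapsto gx\mapsto hx\mapsto x$ for $x\in U$ and fixes all other points. These elements generate the \emph{alternating group} $\A(G)$.
\item The \emph{group of germs} at $x$ is the stabilizer of $x$ modulo the elements which are trivial near $x$.
\item $G$ is \emph{minimal} if all its orbits are dense. It is \emph{expansive} if the translates of finitely many clopen sets generate the algebra of all clopen sets.
\item The orbit of $x$ is \emph{recurrent} if, on its Schreier graph, there are finitely supported functions $\theta$ with $\theta(x)=1$ whose \emph{energy} $\sum_{\text{edges }pp'}|\theta(p)-\theta(p')|^2$ is arbitrarily small.
\end{itemize}
\end{definition}

The last condition is equivalent to recurrence of the simple random walk \cite[Theorem 2.12]{woess}.

\begin{thm}\cite[Theorems 1.1 and 1.2, and Section 3.3]{nek}\label{nek}
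Let $G,G'\leq\Homeo(X)$ be finitely generated and minimal.
\begin{enumerate}
\item $\A(G)$ is simple. If $G$ is expansive, then $\A(G)$ is finitely generated.
\item If $\A(G)\cong\A(G')$, then the two groupoids of germs are isomorphic, so that some homeomorphism of $X$ conjugates $[[G]]$ onto $[[G']]$.
\end{enumerate}
\end{thm}

Part (2) rests on Rubin's reconstruction theorem \cite{rubin}.

\begin{thm}\cite[Theorem 3.1 and the remark after its proof]{jns}\label{jns}
Let $G\leq\Homeo(X)$ be finitely generated, and let $T\in\Homeo(X)$ be such that $[[\langle T\rangle]]$ is amenable. Call $x$ \emph{singular} for $g\in G$ if $g$ agrees with no power of $T$ near $x$. Suppose that
\begin{enumerate}
\item each element of $G$ has finitely many singular points;
\item the orbit of each singular point is recurrent; and
\item all groups of germs of $G$ are amenable.
\end{enumerate}
Then $[[G]]$ is amenable.
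\end{thm}

Throughout, $\Gamma$ is the free group of rank $2$, and $S$ consists of its two generators and their inverses. Let $\Gamma$ act on $\Omega=2^\Gamma$ by the shift, and let $\dist$ be the distance in the graph on $\Omega$ with edges $\{z,sz\}$, $s\in S$. The orbit equivalence relation $E_\infty$ is \emph{universal}: every countable Borel equivalence relation is Borel reducible to it \cite{djk}.

\begin{definition}
Let $\mathcal{SA}$ be the set of infinite simple amenable groups in the Polish space of marked finitely generated groups, and let $\cong_{\mathcal{SA}}$ be the isomorphism relation on $\mathcal{SA}$.
\end{definition}

The set $\mathcal{SA}$ is Borel, and $\cong_{\mathcal{SA}}$ is a countable Borel equivalence relation.

\begin{thm}\label{main}
$(\cong_{\mathcal{SA}})\sim_B E_\infty$. In fact, there is a Borel family $(\A_z)_{z\in\Omega}$ of infinite finitely generated simple amenable subgroups of $\Homeo(X)$ such that
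$$z\mathrel{E_\infty}z'\iff \A_z=\A_{z'}\iff \A_z\cong \A_{z'}.$$
\end{thm}

\section{Networks and their groups}\label{sec-networks}

Suppose that $\N$ is divided into consecutive finite intervals $I_0,I_1,\ldots$, and put $m_j=\min I_j$. Let $C_1\supseteq C_2\supseteq\cdots$ be nonempty subsets of $X$ such that $C_j$ depends only on the first $m_j$ bits. For $j\geq1$ let $H_j=\Z/2L_j\Z\times\Z/L_j'\Z$, where $L_j\to\infty$.

A \emph{cell} is a triple $(j,h,x)$ with $j\geq1$, $h\in H_j$ and $x\in C_j$. We call $j$ its \emph{stage} and $h$ its \emph{height}, and we write $W$ for the set of cells. A function on $W$ is \emph{finitary} if its value at $(j,h,x)$ depends only on $j$, $h$ and the first $m_{j+1}$ bits of $x$.

The permutations $t_1,t_2$ of $W$ add $(1,0)$ and $(0,1)$ to the height. For $t\in\langle t_1,t_2\rangle$, let $|t|$ be its word length. The cells $(j,0,x)$ are \emph{inputs}, and the cells $(j,(L_j,0),x)$ with $x\in C_{j+1}$ are \emph{outputs}. The involution $\lambda$ exchanges each output $(j,(L_j,0),x)$ with the input $(j+1,0,x)$, and fixes all other cells.

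\begin{definition}
A \emph{network} consists of the above data together with the following, for some $d\in\N$.
\begin{enumerate}
\item Permutations $f_1,\ldots,f_d,g_1,\ldots,g_d$ of $W$. On the cells of a given stage $j$ and a given height, each of them either is the identity or changes one fixed bit in $I_j$. The $f_i$ are called \emph{flips}.
\item For each cell $w$, Borel subsets $P_1(w),\ldots,P_d(w),Q_1(w),\ldots,Q_d(w)$ of $\Omega$, which are said to be \emph{stored} at $w$. They are finitary functions of $w$, and $Q_i(w)=\emptyset$ unless $g_i$ changes a bit of $w$ from $0$ to $1$.
\end{enumerate}
In the latter case we call $\{w,g_iw\}$ a \emph{switch} with \emph{lower end} $w$. It is \emph{open at $z$} if $z\in Q_i(w)$.
\end{definition}

For $z\in\Omega$ put
$$Y_i(z)=\{w\mid z\in P_i(w)\},\qquad O_i(z)=\{w\mid z\in Q_i(w)\}.$$
Let $g_i^+$ be the restriction of $g_i$ to $O_i(z)$, and let $g_i^-$ be its inverse. The \emph{moves at $z$} are the maps $t_1^{\pm1},t_2^{\pm1},\lambda,f_i$ and the partial maps $g_i^\pm$. Thus a switch can be crossed only when it is open.

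Fix $\rho\in\N$. The \emph{view from $w$ at $z$} records which sequences of at most $\rho$ moves at $z$ are defined at $w$ and, for each such sequence, which of the $2d$ sets stored at its endpoint contain $z$. There are finitely many possible views. A set $B\subseteq\Omega$ is \emph{visible from $w$} if there is a set of views, called a \emph{rule}, such that $z\in B$ exactly when the view from $w$ at $z$ belongs to the rule.

\begin{definition}
A network is \emph{self-updating} if, for some $\rho$, the following hold for all $s\in S$.
\begin{enumerate}
\item[(N1)] If $B$ is stored at $w$, then $s^{-1}B$ is visible from $w$, by a rule which is a finitary function of $w$.
\item[(N2)] If a switch is open at $sz$, then its ends are joined by a sequence of at most $\rho$ moves at $z$, each of the form $t_1^{\pm1}$, $t_2^{\pm1}$ or $g_i^\pm$.
\end{enumerate}
\end{definition}

Fix a self-updating network together with its rules. The following finitely many subsets of $W$ are called \emph{masks}. They are finitary, and they do not depend on $z$.
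\begin{itemize}
\item For each $s\in S$, each of the $2d$ storage positions, and each view, the set of cells at which the corresponding rule contains that view.
\item For each product of at most $\rho+1$ permutations $t^{-1}g_it$ with $|t|\leq\rho$, the set of cells which it fixes. The empty product gives $W$.
\end{itemize}

Let $Z=W\times\{1,\ldots,5\}$. Permutations of $W$ act on $Z$ through the first coordinate. Suppose that $\tau_1,\ldots,\tau_k\colon Y\to W$ are injections and that $Y,\tau_1Y,\ldots,\tau_kY\subseteq W$ are pairwise disjoint. We write $\Alt[Y;\tau_1,\ldots,\tau_k]$ for the copy of $\Alt_{5k+5}$ which acts in the same way on each of the sets $\{w,\tau_1w,\ldots,\tau_kw\}\times\{1,\ldots,5\}$, $w\in Y$, and trivially elsewhere. For $k=0$ we write $\Alt[Y]$. These groups are trivial if $Y=\emptyset$.

\begin{definition}\label{def-K}
For $z\in\Omega$, let $K_z\leq\Sym(Z)$ be generated by $t_1^{\pm1}$, $t_2^{\pm1}$, $\lambda$, the flips, and the elements of the finite groups
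$$\Alt[M]\quad(M\text{ a mask}),\qquad \Alt[Y_i(z)],\qquad \Alt[O_i(z);g_i]\qquad(1\leq i\leq d).$$
A set $Y\subseteq W$ is \emph{available at $z$} if $\Alt[Y]\leq K_z$.
\end{definition}

\begin{lemma}\label{available}
The sets available at $z$ form a Boolean algebra which is closed under images and preimages by moves at $z$. If $Y$ is available and contained in the domain of $g_i^+$ or of $g_i^-$, then $\Alt[Y;g_i]\leq K_z$.
\end{lemma}

\begin{proof}
Complements of available sets are available because $W$ is. Since $\Alt_5$ is perfect, $[\Alt[Y],\Alt[Y']]=\Alt[Y\cap Y']$. Conjugation shows that the algebra is invariant under $t_1,t_2,\lambda$ and the flips.

Let $Y\neq\emptyset$ be as in the last assertion. The conjugates of $\Alt[Y]$ under $\Alt[O_i(z);g_i]$ generate a nontrivial normal subgroup of the simple group $\Alt[Y;g_i]$. So $\Alt[Y;g_i]\leq K_z$, and in particular $g_iY$ is available. Finally, the domains of $g_i^\pm$ are available, since $\Alt_{10}\geq\Alt_5\times\Alt_5$.
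\end{proof}

\begin{thm}\label{invariance}
If $z\mathrel{E_\infty}z'$, then $K_z=K_{z'}$.
\end{thm}

\begin{proof}
It suffices to prove $K_{sz}\leq K_z$ for all $z\in\Omega$ and $s\in S$. Moves, views and availability below are at $z$. By Lemma \ref{available}, the set of cells having a given view is available. By (N1), each of $Y_i(sz)$ and $O_i(sz)$ is a finite union of intersections of such sets with masks, and so is available. It remains to show that $\Alt[O_i(sz);g_i]\leq K_z$.

Let $w\in O_i(sz)$. The sequence of moves given by (N2) ends at the height of $w$. So we can write $g_iw=\sigma_k\cdots\sigma_1w$, where $k\leq\rho$ and each $\sigma_l$ is a partial map $t^{-1}g_{i'}^\pm t$ with $|t|\leq\rho$. Put $\tau_l=\sigma_l\cdots\sigma_1$. After deleting loops, the cells $w=\tau_0w,\tau_1w,\ldots,\tau_kw$ are distinct.

There are finitely many sequences $(\sigma_l)$. The set of cells at which a given sequence is defined, visits distinct cells, and ends at the image under $g_i$ is available; here we use the second kind of mask. Hence $O_i(sz)$ is a finite disjoint union of available sets $Y$, on each of which one sequence works. It suffices to show that $\Alt[Y;g_i]\leq K_z$ for each such $Y$.

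The sets $\tau_0Y,\ldots,\tau_kY$ are pairwise disjoint. Indeed, suppose that $\tau_lw=\tau_{l'}w'$ with $w,w'\in Y$. Then $w$ and $w'$ have the same stage and height, and agree on the bits which the sequence never changes. They also agree on every other bit, because its initial value is dictated by the sign of the first move which changes it. So $w=w'$ and $l=l'$.

By Lemma \ref{available} and conjugation, $K_z$ contains each group $\Alt[\tau_{l-1}Y;\sigma_l]$. These groups generate $\Alt[Y;\tau_1,\ldots,\tau_k]$, which contains $\Alt[Y;g_i]$.
\end{proof}

\begin{lemma}\label{K-amenable}
$K_z$ is amenable.
\end{lemma}

\begin{proof}
Let $N_r$ be generated by the elements $t^{-1}kt$, where $|t|\leq r$ and $k$ is a generator of $K_z$ other than $t_1^{\pm1},t_2^{\pm1}$. These elements preserve the stage and the height, except for the conjugates of $\lambda$. The latter connect heights within $r$ of the output height of stage $j$ with heights within $r$ of the input height of stage $j+1$. Since $L_j\to\infty$, an orbit of $N_r$ meets a bounded number of pairs $(j,h)$. At each such pair, a bounded number of bits can be changed. So the orbits of $N_r$ have bounded size.

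A finitely generated group has only finitely many homomorphisms to a given finite symmetric group. Therefore $N_r$ is finite. Thus $\bigcup_rN_r$ is a locally finite normal subgroup of $K_z$ with abelian quotient.
\end{proof}

\section{Construction of a self-updating network}\label{sec-construction}

We take $d=1000$ and $\rho=3^{301}$; no constant is optimized. Let $m_1=|I_0|$ be large, as specified at the end of this section. Let $C_1$ be a cylinder of measure $2^{-m_1}$ determined by $I_0$.

At the start of stage $j$ we are given $m_j$, $C_j$, and an \emph{input family} of Borel sets $P(x)\subseteq\Omega$, $x\in C_j$, which depend only on the first $m_j$ bits of $x$. For $j=1$ these sets are empty. We store $P(x)$ in the first position at the input $(j,0,x)$. We then construct the stage, the set $C_{j+1}$, and an \emph{output family} on $C_{j+1}$, which becomes the input family of stage $j+1$.

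Unspecified sets are empty, and unspecified $f_i,g_i$ are the identity. Sets declared to be $\emptyset$ or $\Omega$ receive the trivial rules, and switches which are always open satisfy (N2) trivially. Every other rule is given by explicit sequences of moves, depending only on the height and the bits in $I_j$. Hence all rules are finitary.

We divide $I_j$ into \emph{registers}. A register is a string of \emph{digits}, each consisting of a fixed number of bits. A digit with two bits is read as an element of $S$.

\subsection{Odd stages}\label{odd}

These stages make $C_{j+1}$ much smaller than $C_j$, and they carry the information from which we shall recover the orbit of $z$. Let $D_1,D_3,D_5,\ldots$ list the clopen subsets of $\Omega$, each infinitely often.

Let $j$ be odd and $m=m_j$. Put $L_j=5m$ and $L'_j=1$, so that heights are residues modulo $10m$. The interval $I_j$ consists of two registers with $5m$ digits each: $\alpha$, with two bits per digit, and $q$, with one. At height $i$, where $0\leq i<5m$, the flips $f_1,f_2,f_3$ change the three bits of $\alpha_{i+1}$ and $q_{i+1}$. Define $F_0(x)=P(x)$ and
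$$F_{i+1}(x)=\begin{cases}
\alpha_{i+1}^{-1}F_i(x)&\text{if }q_{i+1}=0,\\
D_j&\text{if }i+1=2m\text{ and }q_1=\cdots=q_{2m}=1,\\
\emptyset&\text{otherwise.}
\end{cases}$$
For $i<5m$, store $F_i(x)$ in the first position at $(j,i,x)$. The output family is $F_{5m}$, on
$$C_{j+1}=\{x\in C_j\mid q_{2m+1}=\cdots=q_{5m}=0\}.$$
Note that $F_{5m}(x)=\emptyset$ for $x\notin C_{j+1}$.

We have $s^{-1}F_i(x)=F_{i+1}(x')$, where $x'$ is obtained from $x$ by setting $\alpha_{i+1}=s$ and $q_{i+1}=0$. So the rule for (N1) is to apply the flips which turn $x$ into $x'$, apply $t_1$, and read the first stored set. For $i=5m-1$ we also apply $\lambda$ before reading if $x'\in C_{j+1}$, and we use the empty rule otherwise.

The cells of height $2m$ with $q_1=\cdots=q_{2m}=1$ are called \emph{test cells}. At height $2m$ we let $g_d$ change $q_{2m+1}$, and we declare the switches between test cells to be always open. The map $g_d$ is used nowhere else.

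\subsection{Even stages: the switches}\label{even-switches}

These stages are responsible for recurrence. Informally, such a stage has an inner part, an outer part, and a middle part made of ferries, any two of which are tied by a very long rope. As $z$ moves, a ferry is loaded at the outer part and later unloaded at the inner part. A rope has shortcuts only while its two ferries are on the same side. So information gets across, although at each single $z$ the inner and outer parts are connected only through long ropes.

Let $j$ be even, $R=m_j$ and $L_j=L_j'=R$. The interval $I_j$ consists of two \emph{sheet bits} and the following registers, each with $R$ digits:
$$\begin{array}{c|cccc}
\text{registers}&c,\ c',\ u^1,\ u^2&y&\alpha^1,\ \alpha^2,\ \beta,\ \eta&q\\ \hline
\text{bits per digit}&60&300&2&9
\end{array}$$
The register $y$ has $n=300R$ bits, which we denote by $y(1),\ldots,y(n)$. Note that
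\begin{equation}\label{eq-size}
m_{j+1}=558R+2\leq 2n.
\end{equation}
A cell is \emph{middle} if its sheet bits are $00$, \emph{inner} if they are $10$, and \emph{outer} if the second one is $1$. At height $(h,i)$, where $0\leq h,i<R$, there are flips for the bits of $\beta_{h+1},\eta_{h+1},q_{h+1}$ and of $\alpha^r_{i+1},u^r_{i+1}$ for $r=1,2$.

A \emph{color} is a string of $R$ digits of $60$ bits. A ball of radius $30R$ in $\Omega$ has at most $2\cdot3^{30R}<2^{60R}$ points, and a Borel graph of degree at most $\Delta$ has a Borel $(\Delta+1)$-coloring \cite[Proposition 4.6]{kst}. So there is a Borel map $\kappa$ from $\Omega$ to the colors which omits some color $o$, and which gives different colors to distinct points at distance at most $30R$. For colors $b,c,c'$ put
\begin{align*}
d_b(z)&=\min\{7R,\ \dist(z,\kappa^{-1}(b))\},\\
\varphi_{c,c'}(z)&=\max\bigl\{4R-\max(d_c(z),d_{c'}(z)),\ \min(d_c(z),d_{c'}(z))-4R\bigr\}.
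\end{align*}
These integer-valued functions change by at most $1$ when $z$ is replaced by $sz$. Also $d_o=7R$.

A \emph{node} is a tuple $v=(h,c,c',y)$ with $0\leq h<R$. The cells \emph{over} $v$ are those of height $(h,0)$ with these values in the registers $c,c',y$. A \emph{vertical edge} between nodes changes $h$ by $1$. A \emph{horizontal edge} at level $h$ changes one bit in digit number $h+1$ of $c$, $c'$ or $y$. We use $420$ of the maps $g_i$ for these bits, so that over each horizontal edge there are switches. Between inner cells, and between outer cells, these switches are always open. Between middle cells, only the following are ever open. Here $e=0\cdots01$.
\begin{itemize}
\item \emph{Ferry edges} change a bit of $c'$ when $y=0$, or a bit of $c$ when $y=e$. They are always open.
\item \emph{Rope edges} change $y(1)$, or change $y(i)$ when $i\geq2$ and $y(1)\cdots y(i-1)=0\cdots01$. They are always open.
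\item \emph{Shortcuts} change $y(i)$ when $i\geq2$ and $y(1)\cdots y(i-1)=0\cdots0$. A shortcut at level $h$ is open at $z$ if $\varphi_{c,c'}(z)>h$.
\end{itemize}
By induction on the number of bits, the rope edges arrange the $2^n$ values of $y$ in a single path from $0$ to $e$. This is the Gray code.

The \emph{colors of $v$} are $c$ alone if $y=0$, $c'$ alone if $y=e$, and both $c$ and $c'$ otherwise. A \emph{route} is a path of nodes which uses vertical edges, ferry edges, rope edges and shortcuts. Its colors are the colors of its nodes. Both $c$ and $c'$ occur among the colors of the ends of a shortcut. Hence:
\begin{equation}\label{eq-open}
\parbox{0.8\textwidth}{all edges of a route are open at $z$ if $d_b(z)\leq3R$ for all its colors $b$, or if $d_b(z)\geq5R$ for all its colors $b$.}
\end{equation}
For a color $a$, let $v_a=(R-1,a,a,0)$.

\begin{lemma}\label{routes}
For every node $v$ and color $a$, there is a route from $v$ to $v_a$ of length at most $500R$ whose colors are among $a$ and the colors of $v$.
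\end{lemma}

\begin{proof}
By a sweep we mean descending to level $0$ and then climbing to level $R-1$, changing bits on the way up. Suppose that $y\neq e$. In a first sweep, clear the bits of $y$ in increasing order. In a second, change $c'$ to $a$. Take the shortcut from $y=0$ to $y=e$. In a third sweep, change $c$ to $a$, and then take the shortcut back to $y=0$. The length is at most $426R+2$. If $y=e$, change $c$ to $a$, take the shortcut to $y=0$, and change $c'$ to $a$.
\end{proof}

At the heights $(h,0)$ with $h<R$, two more of the $g_i$ change the sheet bits. So each middle cell over $v$ is the lower end of an \emph{inner port} and of an \emph{outer port}.
\begin{itemize}
\item The inner port is open at $z$ if, for some color $a$, there is a route from $v$ to $v_a$, of length $k$ say, such that $d_a(z)+k/500\leq R$, and $d_b(z)+k/500\leq3R$ for all its colors $b$.
\item The outer port is open at $z$ if there is a route from $v$ to $v_o$, of length $k$ say, such that $d_b(z)-k/500\geq5R$ for all its colors $b$.
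\end{itemize}

\begin{lemma}
The switches of an even stage satisfy (N2).
\end{lemma}

\begin{proof}
Suppose that a shortcut at level $h$ is open at $sz$. Then all shortcuts with the same $c,c'$ at lower levels are open at $z$. When $y(1)\cdots y(i-1)=0\cdots0$, we can change $y(i)$ in three steps: change $y(i-1)$, use the rope edge for $y(i)$, and change $y(i-1)$ back. Apply this recursively until the bit to be changed is $y(1)$, or belongs to level $h-1$. In the latter case we step down, use the open shortcut, and step up. This takes at most $3^{301}$ moves.

Suppose next that a port over $v$ is open at $sz$, as witnessed by a route of length $k$. If $k\geq1$, the colors of the route satisfy $d_b(sz)\leq3R-1$ for an inner port, and $d_b(sz)\geq5R+1$ for an outer port. So the route is open at $z$ by \eqref{eq-open}. Let $v'$ be the node reached after $\min(k,500)$ steps. We claim that the ports of the same kind over $v'$ are open at $z$.

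If $k\geq500$, the rest of the route is a witness. If $k<500$ and the port is outer, then $v'=v_o$ and the route of length $0$ is a witness. If $k<500$ and the port is inner, then $v'=v_a$ with $d_a(z)\leq R+1$. Let $b=\kappa(z)$, so that $d_b(z)=0$. The route from $v_a$ to $v_b$ given by Lemma \ref{routes} is then a witness, since $2R+1\leq3R$.

Now follow the route from $v$ to $v'$ through middle cells, cross the port there, and follow the route backwards on the other side, where all horizontal switches are open. This joins the ends of the given port in at most $1001$ moves.
\end{proof}

\begin{lemma}\label{diameter}
Let $\sim_v$ be the equivalence relation on $\Omega$ generated by the pairs $(z,sz)$ such that $s\in S$ and the outer ports over $v$ are closed at $z$. Each class of $\sim_v$ has diameter at most $24R$.
\end{lemma}

\begin{proof}
If the ports are closed at $z$, then $d_b(z)<6R$ for some color $b$ of $v$, by Lemma \ref{routes} with $a=o$. So each generating pair lies in a ball of radius $6R$ whose center has one of the at most two colors of $v$. If such a ball met two others, two of the three centers would have the same color and be within $24R$ of each other, which is impossible. So each nontrivial class lies in one ball, or in the union of two intersecting balls.
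\end{proof}

\subsection{Even stages: the stored sets}

So far we have stored the input family and the sets $Q_i$ of the switches. We now add sets so that (N1) holds. Inner cells will rely on middle cells, middle cells on outer cells, and outer cells on the next stage.

\medskip\noindent\emph{Inner cells.} For $0\leq i\leq R$, let $J_i(x)$ be the translate by $(\beta_1\cdots\beta_i)^{-1}$ of the set of $z\in P(x)$ such that the three strings $\kappa(z),\kappa(z),0$ agree with $c,c',y$ respectively in their first $i$ digits. Thus $J_0=P$. For $i<R$, store $J_i(x)$ at the inner cells of height $(i,0)$. Store $J_R(x)$ at the middle cells of height $(R-1,0)$. We have
$$s^{-1}J_i(x)=\bigcup_{x'}J_{i+1}(x'),$$
where $x'$ is obtained from $x$ by setting $\beta_{i+1}=s$ and choosing digit number $i+1$ of $c,c',y$ arbitrarily. These changes can be made by flips and by switches which are always open. This gives (N1) for $i<R-1$.

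For $i=R-1$, note that $J_R(x')$ is empty unless the corresponding node is some $v_a$. In that case every $z\in J_R(x')$ has $d_a(z)\leq R$, so the inner port is open at $z$. Hence $z\in J_R(x')$ exactly when the inner port is open at $z$ and the set $J_R$ stored across it contains $z$. This gives (N1) here too.

\medskip\noindent\emph{Middle cells.} Fix $0\leq h<R$. The \emph{requests} at a middle cell of height $(h,0)$ are the following sets, all of which we store there:
\begin{itemize}
\item the sets $Q_i$ for the $422$ maps $g_i$ used above;
\item $P(x)$ if $h=0$, and $J_R(x)$ if $h=R-1$;
\item $\Lambda^r(x)=(\alpha^r_1\cdots\alpha^r_R)^{-1}\kappa^{-1}(u^r)$ for $r=1,2$.
\end{itemize}
Regard a request $B$ as a function of $x$. Put $r=2$ if $B$ is $\Lambda^1$, and $r=1$ otherwise. Then $B$ does not depend on $\alpha^r$ or $u^r$. For $0\leq i\leq R$ define
$$B_i(x)=(\alpha^r_1\cdots\alpha^r_i)^{-1}\{z\in B(x)\mid\kappa(z)\text{ begins with }u^r_1\cdots u^r_i\}.$$
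Thus $B_0=B$. For $i<R$, store $B_i(x)$ at the middle cell of height $(h,i)$. Let $v$ be the node $(h,c,c',y)$, and let $\widehat B(x)$ be the $\sim_v$-saturation of $B_R(x)$, which is a Borel set. Store $\widehat B(x)$ at the middle cell of height $(h,0)$, and also at the cell across its outer port.

We claim that
\begin{equation}\label{eq-loop}
B_R(x)=\Lambda^r(x)\cap\widehat B(x).
\end{equation}
The inclusion $\subseteq$ is clear. Suppose that $z\in\Lambda^r(x)$ and $z\sim_vz'\in B_R(x)$. Put $\gamma=\alpha^r_1\cdots\alpha^r_R$. Then $\gamma z$ and $\gamma z'$ both have color $u^r$, and by Lemma \ref{diameter} they are within $26R$ of each other. Hence $z=z'$, which proves \eqref{eq-loop}.

As before, $s^{-1}B_i(x)$ is the union of the sets $B_{i+1}(x')$, where $x'$ is obtained by setting $\alpha^r_{i+1}=s$ and choosing $u^r_{i+1}$ arbitrarily. We reach the cell which stores $B_{i+1}(x')$ by flips followed by $t_2$. When $i=R-1$ this brings us back to height $(h,0)$, where we read $B_R(x')$ from \eqref{eq-loop}. So (N1) holds for each $B_i$, and in particular for each request.

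It remains to treat $\widehat B(x)$. If the outer port is closed at $z$, then $z\sim_vsz$, so $sz\in\widehat B(x)$ exactly when $z\in\widehat B(x)$. If the port is open, we cross it and use the rule for the outer copy of $\widehat B(x)$, which is given next and needs at most $13$ moves.

\medskip\noindent\emph{Outer cells.} We define sets $F_i(x)$ by recursion, starting with $F_0=\emptyset$, and for $i<R$ we store $F_i(x)$ at the outer cells of height $(i,0)$. Apart from constant sets, such a cell stores only $F_i$, the sets $\widehat B$, and possibly $P$. List these as $E_{i,0}(x),\ldots,E_{i,511}(x)$, padding with empty sets, and put
$$F_{i+1}(x)=\eta_{i+1}^{-1}E_{i,q_{i+1}}(x).$$
The sets $E_{i,k}$ do not depend on $\eta_{i+1}$ or $q_{i+1}$. Hence $s^{-1}E_{i,k}(x)=F_{i+1}(x')$, where $x'$ is obtained by setting $\eta_{i+1}=s$ and $q_{i+1}=k$. We read this set after flips and $t_1$, followed by $\lambda$ if $i=R-1$. The output family is $F_R$, on
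$$C_{j+1}=\{x\in C_j\mid\text{the second sheet bit of stage $j$ is }1\}.$$
This completes the stage, and with it the construction of a self-updating network.

\subsection{Sizes}

For odd $j$ we have $m_{j+1}=16m_j$ and $\mu(C_{j+1})=2^{-3m_j}\mu(C_j)$. For even $j$ we have $16m_j\leq m_{j+1}\leq600m_j$. It follows that $\mu(C_j)\leq2^{-m_j/3200}$ for every $j$. Also $|H_j|\leq2m_j^2$. So we may take $m_1$ large enough that, for all $j\geq1$,
\begin{equation}\label{eq-fit}
m_j\geq j+2\qquad\text{and}\qquad 5|H_j|\,\mu(C_j)\leq2^{-j-2}.
\end{equation}
For odd $j$, let $\varepsilon_j=2^{-2m_j}\mu(C_j)$. This is the measure of the set of $x$ which give test cells, and $\mu(C_{j+1})=2^{-m_j}\varepsilon_j$. For $i\geq j+3$ we have $\mu(C_i)\leq2^{-m_i/3200}\mu(C_{j+1})$. Therefore, as $j\to\infty$ through odd values,
\begin{equation}\label{eq-tail}
\sum_{i>j}|H_i|\,\mu(C_i)=O\bigl(m_j^2\,\mu(C_{j+1})\bigr)=o(\varepsilon_j).
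\end{equation}

\section{The action on the Cantor space}\label{sec-action}

Let $\xi\in X$ have all bits equal to $1$, except that the second sheet bit of each even stage is $0$. Thus $\xi$ is inner at every even stage.

We choose a linear order on each set $2^{I_j}$. If $j$ is zero or odd, we only require that the string of ones be neither first nor last. If $j$ is even, we list the inner strings, then the middle strings, and then the outer strings. To order the middle strings, regard the pairs $(c,c')$ as the edges of the complete bipartite graph on two copies of the set of colors. All degrees are even, so this graph has an Euler circuit. List the pairs $(c,c')$ along the circuit. For each pair, list the values of $y$ along the Gray code: from $0$ to $e$ if the circuit passes from $c$ to $c'$, and from $e$ to $0$ otherwise. Strings with the same $c,c',y$ are listed consecutively.

Let $T$ be the odometer on $X=\prod_j2^{I_j}$ for these orders. It replaces the first non-maximal coordinate by its successor and makes the earlier coordinates minimal. It is conjugate to addition of $1$ on the $2$-adic integers. So $T$ is minimal and has no periodic points, and $\mu$ is its only invariant probability measure. The group $[[\langle T\rangle]]$ is an increasing union of virtually abelian groups $\Z\wr\Sym(2^k)$, and so is amenable. A map which replaces one prefix by another of the same length is locally a power of $T$. The $T$-orbit of $\xi$ is the set of points which differ from $\xi$ in finitely many bits.

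Let $U_j$ be the closure of the $T^{2^j}$-orbit of $\xi$. These clopen sets form a neighborhood basis at $\xi$, and $\mu(U_j)=2^{-j}$. For $j\geq2$, choose a bit $k_j\in I_{j-1}$ at which all points of $C_j$ differ from $\xi$. If $j-1$ is even, this is the second sheet bit. Put
$$X_1=U_1\setminus U_2,\qquad X_j=\{x\in U_j\setminus U_{j+1}\mid x(k_j)\neq\xi(k_j)\}\quad(j\geq2).$$
For $j\geq2$, the sets $U_j$ and $U_{j+1}$ depend only on the first $m_{j-1}$ bits, by \eqref{eq-fit}. So each $X_j$ depends only on the first $m_j$ bits, and $\mu(X_j)\geq2^{-j-2}$.

By \eqref{eq-fit}, we can assign distinct prefixes of length $m_j$ in $X_j$ to the triples consisting of a height in $H_j$, a prefix of length $m_j$ in $C_j$, and a number in $\{1,\ldots,5\}$. This gives an injection $\iota\colon Z\to X$ such that $\iota((j,h,x),k)$ lies in $X_j$ and agrees with $x$ from bit $m_j$ on. We let $K_z$ act on $X$ through $\iota$, fixing all points outside $\iota(Z)$.

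\begin{definition}
Let $G_z=\langle T,K_z\rangle$ and $\A_z=\A(G_z)$.
\end{definition}

\begin{lemma}\label{germs}
$G_z$ is a finitely generated group of homeomorphisms. It has the same orbits as $T$ and preserves $\mu$. Each element of $[[G_z]]$ has finitely many singular points, all in the orbit of $\xi$. Every germ of $G_z$ fixing $\xi$ is the germ of an element of $K_z$, and the groups of germs outside the orbit of $\xi$ are trivial.
\end{lemma}

\begin{proof}
The sets in Definition \ref{def-K} are finitary. So each generator of $K_z$ is a prefix replacement, and hence a power of $T$, near every point other than $\xi$. It fixes $\xi$. It is continuous at $\xi$, because it changes the stage by at most $1$ and the sets $X_j$ converge to $\xi$. Since $X$ is compact and $T$ has no periodic points, this proves everything but the assertion about germs at $\xi$.

Take a word in the generators which fixes $\xi$, and cut it each time the trajectory of $\xi$ returns to $\xi$. Each piece is either a generator of $K_z$, or starts with $T^{\pm1}$ and avoids $\xi$ until its end. A piece of the second kind agrees near $\xi$ with a power of $T$ which fixes $\xi$. So its germ is trivial.
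\end{proof}

\begin{lemma}\label{expansive}
$G_z$ is expansive.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the algebra generated by the $G_z$-translates of $U_2$. In the $2$-adic integers, the translates of a clopen set of least period $2^k$ separate the residues modulo $2^k$. Since $\mathcal B$ is $T$-invariant, either it contains all clopen sets, or its atoms are the $T$-translates of $U_k$ for some $k\geq2$. In the second case $\lambda U_k=U_k$, because $\lambda$ fixes $\xi$. But $\lambda$ sends some points of $X_k\subseteq U_k$ into $X_{k-1}$, which is disjoint from $U_k$.
\end{proof}

\begin{thm}\label{recurrent}
The $G_z$-orbit of $\xi$ is recurrent.
\end{thm}

\begin{proof}
Fix an even $j$, and use the notation of Section \ref{even-switches}. For each color $b$, put $\chi_b=1$ if $d_b(z)\leq4R$, and $\chi_b=0$ otherwise. Let $\delta=1/(2^n-1)$, and let $\pi(y)\in\{0,\ldots,2^n-1\}$ be the position of $y$ in the Gray code. Define $\Theta$ on $2^{I_j}$ to be $1$ on inner strings, $0$ on outer strings, and
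$$\Theta=\chi_c+(\chi_{c'}-\chi_c)\,\pi(y)\,\delta$$
on middle strings.

The function $\Theta$ changes by at most $\delta$ across each switch of stage $j$ which is open at $z$. This is clear for rope edges, for ferry edges, and within the inner and outer parts. If a shortcut is open, then $\varphi_{c,c'}(z)>0$, so $\chi_c=\chi_{c'}$. If an inner port over $v$ is open, then $\chi_b=1$ for the colors $b$ of $v$, so $\Theta=1$ at both ends. In the same way, $\Theta=0$ at both ends of an open outer port. Flips do not change $\Theta$. Finally, by the choice of the order, $\Theta$ changes by at most $\delta$ between consecutive strings, with at most two exceptions.

Let $V_j$ be the set of the $2^{m_{j+1}}$ points which agree with $\xi$ beyond $I_j$. Put $\theta_j(x)=\Theta(x{\upharpoonright}I_j)$ for $x\in V_j$, and $\theta_j(x)=0$ otherwise. The set $V_j$ is a segment of the $T$-orbit of $\xi$, along which $x{\upharpoonright}I_j$ runs once through the order. So $\theta_j$ changes by at most $\delta$ along all but at most four $T$-edges.

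Now consider the generators of $K_z$. For $i\leq j$ we have $\theta_j(\iota((i,h,x),k))=\theta_j(x)$, since $\iota$ changes only bits before $I_j$. For $i>j$, the function $\theta_j$ vanishes on $X_i$, by the choice of $k_i$. It also vanishes on $C_{j+1}$, and hence at the outputs of stage $j$. So a generator of $K_z$ changes $\theta_j$ only when it crosses an open switch of stage $j$, and then by at most $\delta$.

By \eqref{eq-size}, $|V_j|\,\delta^2\leq4^n/(2^n-1)^2\leq4$. Hence the energies of the functions $\theta_j$ are bounded by a constant $C$. Moreover $\theta_j=1$ at all points which agree with $\xi$ from bit $m_j$ on, and these finite sets exhaust the orbit. So we can pass to a subsequence in which each function equals $1$ on the supports of the earlier ones and on the neighbors of these supports. Along any edge, at most one function in the subsequence is then nonconstant. The average of the first $N$ of them equals $1$ at $\xi$ and has energy at most $C/N$.
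\end{proof}

\begin{corollary}\label{in-SA}
$\A_z$ is an infinite finitely generated simple amenable group.
\end{corollary}

\begin{proof}
Since $T\in G_z$, the group $G_z$ is minimal, and $\A_z$ contains the infinite group $\A(\langle T\rangle)$. By Lemma \ref{expansive} and Theorem \ref{nek}, $\A_z$ is simple and finitely generated. By Lemmas \ref{K-amenable} and \ref{germs} and Theorem \ref{recurrent}, the hypotheses of Theorem \ref{jns} hold. So $[[G_z]]$ and its subgroup $\A_z$ are amenable.
\end{proof}

\section{Elements of order seven}\label{sec-seven}

Write $\mov(g)=\{x\in X\mid gx\neq x\}$. We shall recover the orbit of $z$ from the numbers $\mu(\mov(g))$ with $g\in[[G_z]]$ and $g^7=1$. The point is that, in an odd stage, such an element can act only near inputs, outputs and test cells, and these have measures of very different sizes. Let $\Gamma_C$ be the ball of radius $C$ in $\Gamma$.

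\begin{definition}
A real number $\tau$ is \emph{$z$-regular} if there are $C\in\N$ and a real function $\Phi$ on the subsets of $\Gamma_C$ such that, as $j\to\infty$ through odd values,
\begin{equation}\label{eq-regular}
\tau=a_j+\Phi\bigl(\{\gamma\in\Gamma_C\mid\gamma z\in D_j\}\bigr)\,\varepsilon_j+o(\varepsilon_j),\qquad\text{with }a_j\in2^{-m_j-C}\Z.
\end{equation}
\end{definition}

Dyadic rationals are $z$-regular, and so are finite sums of $z$-regular numbers.

\begin{lemma}\label{regular-germ}
If $k\in K_z$ and $k^7$ is trivial near $\xi$, then $\mu(\mov(k))$ is $z$-regular.
\end{lemma}

\begin{proof}
We identify $Z$ with $\iota(Z)$. Write $k$ as a word of length $r$ in the generators of Definition \ref{def-K}. Let $j$ be odd and so large that $k^7$ is trivial on stage $j$ and $m=m_j>20r$. We use the notation of Section \ref{odd}, and divide $Z$ into four parts.

\emph{(a) The stages before $j$, and the points of stage $j$ with height within $7r$ of $0$.} For a given stage, height and last coordinate, whether $k$ moves such a point depends only on the first $m_j$ bits and the first $8r+1$ digits of $\alpha$ and $q$. So this part contributes an integer multiple of $2^{-m_j-24r-3}$.

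\emph{(b) The stages after $j$, and the points of stage $j$ which some word of length at most $7r$ sends to an output of stage $j$.} The generators preserve $\mu$. So this part has measure $o(\varepsilon_j)$, by \eqref{eq-tail}.

\emph{(c) The points of stage $j$ with height within $7r$ of $2m$ and $q_1=\cdots=q_{2m-7r}=1$.} While $k$ is applied to such a point, the height $i$ stays within $8r$ of $2m$, and $q_1,\ldots,q_{2m-8r}$ remain equal to $1$. The set $F_i(x)$ is then empty, unless $i\geq2m$, $q_1=\cdots=q_{2m}=1$ and $q_{2m+1}=\cdots=q_i=0$. In that case it is $(\alpha_{2m+1}\cdots\alpha_i)^{-1}D_j$. The flips, switches and masks at these cells depend only on $i-2m$ and on the digits whose index is within $8r+1$ of $2m$, in a way which is the same for all large odd $j$.

So whether $k$ moves the point is determined, uniformly in $j$, by its height relative to $2m$, its last coordinate, these digits, and the set $\{\gamma\in\Gamma_{8r}\mid\gamma z\in D_j\}$. Fixing the first three of these data gives a set whose measure is a constant multiple of $\varepsilon_j$. Hence this part contributes $\Phi(\{\gamma\in\Gamma_{8r}\mid\gamma z\in D_j\})\,\varepsilon_j$, for a function $\Phi$ which is independent of $j$.

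\emph{(d) The remaining points of stage $j$.} We show that $k$ fixes such a point $p$. While $k^7$ is applied to $p$, no input, output or test cell is met. Let $\bar k$ be obtained from $k$ by deleting the letters $\lambda$ and the letters from the groups $\Alt[O_i(z);g_i]$. Then $\bar kp=kp$ and $\bar k^7p=k^7p=p$.

Since $7r<10m$, the exponent sum of $t_1$ in $\bar k$ must be zero. So, on stage $j$, the word $\bar k$ preserves heights and changes a set of bits which depends only on the height. Thus $\bar k^2$ fixes every cell of stage $j$ and acts on its five points by an element of $\Alt_5$. Hence $\bar k^{120}p=p$. As $7$ and $120$ are coprime, $kp=\bar kp=p$.
\end{proof}

\begin{lemma}\label{regular}
If $g\in[[G_z]]$ and $g^7=1$, then $\mu(\mov(g))$ is $z$-regular.
\end{lemma}

\begin{proof}
Let $T^{n_1}\xi,\ldots,T^{n_p}\xi$ be the singular points of $g$ which $g$ fixes. By Lemma \ref{germs}, $g$ agrees near $T^{n_l}\xi$ with $T^{n_l}k_lT^{-n_l}$ for some $k_l\in K_z$, and $k_l^7$ is trivial near $\xi$. The indicator of $\mov(g)$ is locally constant at every point which is nonsingular or is moved by $g$. The same holds for each $k_l$. Therefore
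$$1_{\mov(g)}-\sum_l1_{T^{n_l}\mov(k_l)}$$
is locally constant on all of $X$, and its integral is a dyadic rational. Now apply Lemma \ref{regular-germ}.
\end{proof}

\begin{lemma}\label{witness}
For each $z$ there is $k\in K_z$ with $k^7=1$ such that, if $\mu(\mov(k))$ is $z'$-regular, then $z\mathrel{E_\infty}z'$.
\end{lemma}

\begin{proof}
The set $Y=O_d(z)\cap Y_1(z)$ consists of half of the test cells in each odd stage $j$ with $z\in D_j$. By Lemma \ref{available}, $\Alt[Y;g_d]\leq K_z$. Let $k$ be a $7$-cycle in this copy of $\Alt_{10}$. Then
$$\tau=\mu(\mov(k))=\frac72\sum_{j\text{ odd}}1_{D_j}(z)\,\varepsilon_j.$$
For $i<j$, the number $\varepsilon_i$ is a multiple of $2^{-m_j}$. So by \eqref{eq-tail},
$$\tau=b_j+\tfrac72\,1_{D_j}(z)\,\varepsilon_j+o(\varepsilon_j),\qquad\text{with }b_j\in2^{-m_j-1}\Z.$$
Suppose that \eqref{eq-regular} also holds, with $z'$ in place of $z$. Then $a_j-b_j=O(\varepsilon_j)=O(2^{-2m_j})$, which forces $a_j=b_j$ for large $j$. The two coefficients of $\varepsilon_j$ therefore differ by $o(1)$. Each takes finitely many values, so for all large odd $j$,
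$$\tfrac72\,1_{D_j}(z)=\Phi\bigl(\{\gamma\in\Gamma_C\mid\gamma z'\in D_j\}\bigr).$$
Taking $D_j=\emptyset$ gives $\Phi(\emptyset)=0$. If $z\notin\Gamma_Cz'$, we can instead take $D_j$ to contain $z$ and miss the finite set $\Gamma_Cz'$. This gives $\Phi(\emptyset)=7/2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

By Corollary \ref{in-SA}, each $\A_z$ is an infinite finitely generated simple amenable group. The maps $T$ and $\iota$ do not depend on $z$. So if $z\mathrel{E_\infty}z'$, then Theorem \ref{invariance} gives $G_z=G_{z'}$, and hence $\A_z=\A_{z'}$.

Suppose that $\A_z\cong\A_{z'}$. By Theorem \ref{nek}, some homeomorphism $\psi$ conjugates $[[G_z]]$ onto $[[G_{z'}]]$. Both groups contain $T$ and preserve $\mu$, so $\mu$ is the only invariant probability measure of either. Thus $\psi$ preserves $\mu$. Let $k\in K_z$ be given by Lemma \ref{witness}. Then $\mu(\mov(k))=\mu(\mov(\psi k\psi^{-1}))$, and this number is $z'$-regular by Lemma \ref{regular}. Hence $z\mathrel{E_\infty}z'$.

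It remains to mark the groups in a Borel way. The generators of $G_z$ are indexed by a fixed finite set. Since all stored sets are Borel, each generator is a Borel function from $\Omega$ to $\Homeo(X)$. Enumerate the triples consisting of a clopen set and two words in these generators. Let $a_i(z)$ be the generator of $\A(G_z)$ given by the $i$th triple if the three sets involved are disjoint, and the identity otherwise. Then each $a_i$ is Borel, and $\A_z=\langle a_1(z),a_2(z),\ldots\rangle$. The least $N$ such that $a_1(z),\ldots,a_N(z)$ generate $\A_z$ exists, and it is a Borel function of $z$. Sending $z$ to $\A_z$, marked by these $N$ elements, is a Borel reduction from $E_\infty$ to $\cong_{\mathcal{SA}}$. A reduction in the other direction exists because $E_\infty$ is universal. \qed

\section{Application to dimension groups and LDA-groups}\label{sec-applications}

The even permutations of the prefixes of length $m$ form a group $\Alt_{2^m}\leq\A(\langle T\rangle)$. The union of these groups is the LDA-group of the Bratteli diagram with one vertex and two edges at each level. It has rank $1$, and its dimension group is $\Z[\frac12]$. Since each $\A_z$ contains it, we obtain the following.

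\begin{corollary}
There is a simple LDA-group of rank $1$ such that isomorphism is universal on a Borel family of finitely generated simple amenable groups which all contain it.
\end{corollary}

Let $\cong_n^+$ be the isomorphism relation on simple unital dimension groups of rank $n$. It is a countable Borel equivalence relation, and $(\cong_n^+)<_B(\cong_{n+1}^+)$ by \cite{ellis}. So Theorem \ref{main} places this whole hierarchy strictly below $\cong_{\mathcal{SA}}$. It also applies to the isomorphism relation on all finitely generated groups.

\begin{corollary}
For all $n\geq1$, $(\cong_n^+)<_B(\cong_{\mathcal{SA}})$. Moreover, there is a Borel map $G\mapsto G^*$ from finitely generated groups to finitely generated simple amenable groups such that $G\cong H$ if and only if $G^*\cong H^*$.
\end{corollary}

Nekrashevych \cite{nek2} has constructed simple periodic groups of intermediate growth. Our construction uses the elements $t_1,t_2,T$ of infinite order throughout, and it gives no control of growth.

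\begin{question}
Is isomorphism universal on the finitely generated simple amenable groups which are periodic? Is it universal on those of intermediate growth?
\end{question}

\begin{thebibliography}{99}

\bibitem{barrington} D. A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. 38 (1989), 150--164.

\bibitem{djk} R. Dougherty, S. Jackson and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994), 193--225.

\bibitem{ellis} P. Ellis, \emph{The classification problem for simple unital finite rank dimension groups}, arXiv preprint, 2017.

\bibitem{gps} T. Giordano, I. F. Putnam and C. F. Skau, \emph{Full groups of Cantor minimal systems}, Israel J. Math. 111 (1999), 285--320.

\bibitem{jm} K. Juschenko and N. Monod, \emph{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. 178 (2013), 775--787.

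\bibitem{jns} K. Juschenko, V. Nekrashevych and M. de la Salle, \emph{Extensions of amenable groups by recurrent groupoids}, Invent. Math. 206 (2016), 837--867; arXiv:1305.2637.

\bibitem{kst} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem{ks} S. Kionke and E. Schesler, \emph{From telescopes to frames and simple groups}, arXiv preprint, 2023.

\bibitem{leighton} F. T. Leighton, \emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}, Morgan Kaufmann, 1992.

\bibitem{lp} R. Li and B. Peng, \emph{The conjugacy relation on minimal subshifts of finite rank is hyperfinite}, arXiv:2612.30064.

\bibitem{matui} H. Matui, \emph{Some remarks on topological full groups of Cantor minimal systems}, Internat. J. Math. 17 (2006), 231--251.

\bibitem{mr} W. D. Maurer and J. L. Rhodes, \emph{A property of finite simple non-abelian groups}, Proc. Amer. Math. Soc. 16 (1965), 552--554.

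\bibitem{nek2} V. Nekrashevych, \emph{Palindromic subshifts and simple periodic groups of intermediate growth}, Ann. of Math. 187 (2018), 667--719.

\bibitem{nek} V. Nekrashevych, \emph{Simple groups of dynamical origin}, Ergodic Theory Dynam. Systems 39 (2019), 707--732; arXiv:1511.08241.

\bibitem{rubin} M. Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. 312 (1989), 487--538.

\bibitem{st} M. Sabok and T. Tsankov, \emph{On the complexity of topological conjugacy of Toeplitz subshifts}, Israel J. Math. 220 (2017), 583--603.

\bibitem{thomas} S. Thomas, \emph{Topological full groups of minimal subshifts and just-infinite groups}, Proceedings of the 12th Asian Logic Conference, World Scientific, 2013, 298--313.

\bibitem{tv} S. Thomas and B. Veli\v{c}kovi\'c, \emph{On the complexity of the isomorphism relation for finitely generated groups}, J. Algebra 217 (1999), 352--373.

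\bibitem{williams} J. Williams, \emph{Isomorphism of finitely generated solvable groups is weakly universal}, J. Pure Appl. Algebra 219 (2015), 1639--1644.

\bibitem{woess} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
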